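\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Prb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\calA}{\mathcal A}
\newcommand{\calR}{\mathcal R}
\newcommand{\calT}{\mathcal T}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Parked queries and sample-based testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Carenini's theorem on the simulation of nonadaptive
property testers by sample-based testers. The queries of each local test are
\emph{parked} in distinct slots, and each slot is served by its own independent
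sample. The analysis then consists of one Chernoff bound per slot. It uses
neither spreadness nor Janson's inequality, and it treats one-sided and
two-sided error together.

The proof also improves the exponent. For a tester with average query
complexity $d$ and rejection gap $\delta-\gamma$, and any integer $c\ge2$
exceeding $d/(\delta-\gamma)$, we use $O(n^{1-1/(c-1)})$ samples in place of
$O(n^{1-1/c})$. A small variation handles adaptive testers.
\end{abstract}

\maketitle

\section{Introduction}

A nonadaptive tester is a weighted family of query sets, each carrying a
predicate. To imitate it from a random sample of the coordinates, one must
estimate the weight of the rejecting sets while seeing only a few of them. The
most frequently queried coordinates are put in a small \emph{kernel}, whose
values are guessed, so the estimate has to survive a union bound over all
guesses.

The difficulty is that query sets overlap outside the kernel, and the events
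that they are sampled are therefore dependent. Recent arguments control this
dependence by extracting a spread subfamily and then applying either Janson's
inequality \cite{Car,GGS1} or concentration for self-bounding functions
\cite{GGS2}.

In this note we avoid the dependence instead. We sample in rounds, and in each
round a test looks for at most one of its queries. Given the past, the outcome
of a round is then a sum of independent variables, one for each coordinate.

\subsection{The parking method}

The method has two steps. The first is \emph{parking}. Number the coordinates
from most to least frequently queried, and fix a scale $k$. Within each test,
let each query $i$ take the highest free slot $m$ with $k^m<i$. A test fills
only as many slots as it has queries, so some slot $j$ is left empty by most
tests. The first $k^j$ coordinates form the kernel.

The second step is \emph{thinning}. For $m=j+1,j+2,\ldots$, draw a fresh sample
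of density $\rho\gg1/k$. Among the tests that fill slot $m$, discard those whose
query in that slot was missed, and divide the weights of the others by $\rho$.
Each round raises weights by a factor of at most $1/\rho$, while the bound on
the marginals drops by a factor $k$ from one slot to the next. Hence no
coordinate ever carries much weight, and Chernoff's bound applies in every
round.

\subsection{Application to sample-based testing}

Goldreich and Ron \cite{GR} studied when queries can be replaced by samples.
Fischer, Lachish, and Vasudev \cite{FLV} showed that this is possible, with
sublinearly many samples, for all constant-query nonadaptive testers over a
fixed alphabet. They suggested that density $n^{-1/q}$ should suffice for
one-sided $q$-query testers. Dall'Agnol, Gur, and Lachish \cite{DGL} obtained
density $n^{-1/O(q^2\log^2q)}$ for adaptive testers. Building on the robust
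daisies of Goldberg, Gur, and Saraogi \cite{GGS1}, Carenini \cite{Car} reached
$n^{-\Theta(1/q)}$ for nonadaptive testers with either kind of error. We prove
the following sharper form of that result.

\begin{theorem}[Query-to-sample conversion]
\label{thm:main}
Let $\Sigma$ be a finite alphabet, $\Pi\subseteq\Sigma^n$, $\eps\in(0,1]$, and
$0\le\gamma<\delta\le1$. Suppose that a nonadaptive tester $T$ makes at most $d$
queries on average, rejects each member of $\Pi$ with probability at most
$\gamma$, and rejects each $\eps/2$-far input with probability at least
$\delta$. Let $c\ge2$ be an integer with $g=\delta-\gamma-d/c>0$, and put
$C=20c^4g^{-2}\log(12c|\Sigma|)$. Then $\Pi$ has a $p$-sampling $\eps$-tester
whenever
\[
  C\,(\eps n/2)^{-1/(c-1)}\le p\le1.
\]
If $\gamma=0$, this tester is one-sided.
\end{theorem}

Since $n^{-1/(c-1)}=o(n^{-1/c})$, both main theorems of \cite{Car} follow, with
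their stated constants.

\begin{corollary}[{\cite[Theorems 1.1 and 1.2]{Car}}]
\label{cor:carenini}
Let $T$ be as in Theorem~\ref{thm:main}, and let $c>d/(\delta-\gamma)$ be any
integer. Write $\beta=\delta-d/c$, $g=\beta-\gamma$, and
\[
  \alpha_{\mathrm{hit}}=1+\frac{2d}{\beta}\log(3|\Sigma|),
  \qquad
  \alpha_{\mathrm{wt}}=1+\frac{4d}{g^2}\bigl(3\gamma+2\log(3|\Sigma|)\bigr).
\]
For all sufficiently large $n$, the property $\Pi$ has a $p$-sampling
$\eps$-tester with $p=\alpha_{\mathrm{wt}}n^{-1/c}$. If $\gamma=0$, it also has
a one-sided one with $p=\alpha_{\mathrm{hit}}n^{-1/c}$. The expected sample
complexities are $\alpha_{\mathrm{wt}}n^{1-1/c}$ and
$\alpha_{\mathrm{hit}}n^{1-1/c}$, respectively.
\end{corollary}

As in \cite{Car}, the threshold for $n$ depends only on the displayed
parameters and $\eps$, and not on the maximum query complexity. Our threshold is
larger than the one implicit in that proof, because we use the better exponent
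to absorb the constant $C$.

For a $q$-query tester with fixed parameters, Theorem~\ref{thm:main} gives
$O(n^{1-1/\lfloor q/(\delta-\gamma)\rfloor})$ samples. In particular, one-sided
testers with $\delta>q/(q+1)$ can be simulated at the density $O(n^{-1/q})$
suggested in \cite{FLV}. Since thinning controls both tails, it also applies to
decision trees.

\begin{theorem}[Adaptive conversion]
\label{thm:adaptive}
Suppose that $T$ has the rejection probabilities of Theorem~\ref{thm:main}, but
is adaptive and makes at most $q\ge1$ queries. Then $\Pi$ has a two-sided
sample-based $\eps$-tester with expected sample complexity
$O_{q,\gamma,\delta,\eps,|\Sigma|}\bigl(n^{1-1/\lfloor q/(\delta-\gamma)\rfloor}\bigr)$.
\end{theorem}

Several ingredients are inherited. Guessing a kernel goes back at least to
\cite{FLV}. Our empty slots are a form of the good boundaries of \cite{GGS1},
and the geometric decay of marginals past such a boundary is the central
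observation of \cite{Car}. The rule of accepting when some guess has a small
inverse-probability-weighted rejection score is also from \cite{Car}; such
weights are due to Horvitz and Thompson \cite{HT}. The parking rule is that of
Konheim and Weiss \cite{KW}, and exposure in rounds is a standard device, used
for spread families in \cite{ALWZ}.

Our contribution is to let the parking assignment both choose the kernel and
schedule the rounds. This takes the place of the interval-packing lemma, the
extraction theorem, both Janson inequalities, and the hitting and concentration
theorems of \cite{Car}, and it merges the two reductions there into one.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the model and states the Chernoff bound, which is
the only result we quote. Section~\ref{sec:parking} proves the parking and
thinning lemmas, and Section~\ref{sec:simulation} deduces the simulations.

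\section{Preliminaries}
\label{sec:prelim}

A word $x\in\Sigma^n$ is \emph{$\eps$-far} from $\Pi$ if it differs from every
member of $\Pi$ in more than $\eps n$ coordinates. An \emph{$\eps$-tester}
accepts each member of $\Pi$, and rejects each $\eps$-far word, with probability
at least $2/3$. It is \emph{one-sided} if it always accepts members of $\Pi$.
Logarithms are natural.

A nonadaptive tester is a distribution $\mu$ on a finite set $\calT$ of
\emph{local tests}. Each $t\in\calT$ has a query set $Q_t\subseteq[n]$ and
accepts or rejects $x$ according to $x|_{Q_t}$. Let $\calR(x)$ be the set of
tests that reject $x$. The rejection probability is $\mu(\calR(x))$, and the
average query complexity is $\sum_t\mu(t)|Q_t|$.

Write $W\sim\Bin([n],p)$ if $W$ contains each coordinate independently with
probability $p$. A \emph{$p$-sampling tester} sees only $W$ and $x|_W$, and its
computation is unrestricted. It reads $pn$ coordinates in expectation.

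If $0<c\rho\le p$, such a tester can generate independent sets
$W_1,\ldots,W_{c-1}\sim\Bin([n],\rho)$, all contained in $W$. Indeed, their union
should have law $\Bin([n],p')$ for some $p'\le c\rho$. So the tester keeps each
element of $W$ with probability $p'/p$, and draws the $W_m$ conditionally on
their union being the set kept.

\begin{lemma}[Chernoff bound]
\label{lem:chernoff}
Let $X$ be a sum of independent random variables with values in $[0,b]$, and
suppose that $\E X\le2$. Then, for $0<\eta\le1$,
\[
  \Prb\bigl[|X-\E X|\ge\eta\bigr]\le2\exp\bigl(-\eta^2/(5b)\bigr).
\]
\end{lemma}

This is Bernstein's bound
$2\exp\bigl(-\eta^2/(2\operatorname{Var}X+2b\eta/3)\bigr)$, see
\cite[Chapter~2]{BLM}, together with $\operatorname{Var}X\le b\,\E X\le2b$.

\section{Parking and random thinning}
\label{sec:parking}

Fix an integer $c\ge2$, a real number $k>1$, and sets $Q_t\subseteq[n]$ with
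weights $\mu(t)\ge0$, for $t\in\calT$. Let $L>0$ satisfy
$\sum_t\mu(t)|Q_t|\le L$. The marginals $\pi(i)=\mu(\{t:i\in Q_t\})$ sum to at
most $L$. Renumber the coordinates so that the marginals are nonincreasing. Then
\begin{equation}
\label{eq:marginal}
  \pi(i)\le L/i\qquad\text{for all }i\in[n].
\end{equation}

\subsection{Parking}

Give each $t$ its own row of \emph{slots}, indexed by the integers $m\le c-1$,
including the negative ones. Take the queries $i\in Q_t$ in any fixed order, and
\emph{park $i$ in the highest empty slot $m$ with $k^m<i$}. For
$0\le j\le c-1$, define
\[
  K_j=\{i\in[n]:i\le k^j\},
  \qquad
  D_j=\{t\in\calT:\text{slot $j$ of $t$ is left empty}\}.
\]

\begin{lemma}[Parking]
\label{lem:parking}
Each $t$ lies outside $D_j$ for at most $|Q_t|$ values of $j$. If $t\in D_j$,
then every query in $Q_t\setminus K_j$ is parked in one of the slots
$j+1,\ldots,c-1$.
\end{lemma}

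\begin{proof}
Only $|Q_t|$ slots are filled. If slot $j$ stays empty and $i>k^j$, then slot $j$
was available to $i$, so $i$ took a higher one.
\end{proof}

\subsection{Thinning}

Let $1\le\alpha\le k$ and $\rho=\alpha/k$, and let
$W_1,\ldots,W_{c-1}\sim\Bin([n],\rho)$ be independent. Fix
$j\in\{0,\ldots,c-1\}$. Start from $w_j=\mu$, and in rounds $m=j+1,\ldots,c-1$
set
\[
  w_m(t)=
  \begin{cases}
    w_{m-1}(t)\,\rho^{-1}\one_{\{i\in W_m\}}
      &\text{if slot $m$ of $t$ holds the query $i$},\\
    w_{m-1}(t)&\text{if slot $m$ of $t$ is empty}.
  \end{cases}
\]
Denote the final weights $w_{c-1}$ by $\nu_j$. By Lemma~\ref{lem:parking},
\begin{equation}
\label{eq:visible}
  t\in D_j\text{ and }\nu_j(t)>0
  \quad\Longrightarrow\quad
  Q_t\subseteq K_j\cup W_1\cup\cdots\cup W_{c-1}.
\end{equation}

\begin{lemma}[Thinning]
\label{lem:thinning}
For every fixed $\calA\subseteq\calT$ with $\mu(\calA)\le1$, and every
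$g\in(0,1]$,
\[
  \Prb\bigl[|\nu_j(\calA)-\mu(\calA)|\ge g/2\bigr]
  \le2c\exp\left(-\frac{g^2\alpha k^j}{20c^2L}\right).
\]
\end{lemma}

\begin{proof}
Put $\eta=g/(2c)$, and call round $m$ \emph{bad} if
$|w_m(\calA)-w_{m-1}(\calA)|\ge\eta$. There are fewer than $c$ rounds, so if none
is bad then $|\nu_j(\calA)-\mu(\calA)|<g/2$.

Condition on any outcome of the rounds before $m$ in which none is bad. Then
$w_{m-1}(\calA)\le1+c\eta\le2$. Let $M_i$ be the $w_{m-1}$-weight of those
$t\in\calA$ whose slot $m$ holds $i$. A slot holds at most one query, so
$\sum_iM_i\le2$ and
\[
  w_m(\calA)-w_{m-1}(\calA)=X-\E X,
  \qquad\text{where}\quad
  X=\sum_i\frac{M_i}{\rho}\,\one_{\{i\in W_m\}}.
\]
The terms of $X$ are independent, and $\E X=\sum_iM_i\le2$. If $M_i>0$, then
$i>k^m$ by the parking rule. Since $w_{m-1}\le\rho^{-(m-1-j)}\mu$ pointwise,
\eqref{eq:marginal} gives
\[
  \frac{M_i}{\rho}
  \le\frac{\pi(i)}{\rho^{m-j}}
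  \le\frac{L}{k^m\rho^{m-j}}
  =\frac{L}{\alpha^{m-j}k^j}
  \le\frac{L}{\alpha k^j}.
\]
By Lemma~\ref{lem:chernoff}, round $m$ is bad with conditional probability at
most $2\exp(-\eta^2\alpha k^j/(5L))$. Summing over the possible values of the
first bad round completes the proof.
\end{proof}

\section{Sample-based simulation}
\label{sec:simulation}

For $x\in\Sigma^n$ and $a\in\Sigma^{K_j}$, let $x^a$ be the word equal to $a$ on
$K_j$ and to $x$ elsewhere. We always take $k=(\eps n/2)^{1/(c-1)}$, so that
$|K_j|\le k^j\le\eps n/2$. Hence, if $x$ is $\eps$-far from $\Pi$, every $x^a$ is
$\eps/2$-far from $\Pi$.

\subsection{The nonadaptive reduction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $d<c$, we may apply Section~\ref{sec:parking} to $T$ with $L=c$. Take
$\alpha=C/c$ and $\rho=\alpha/k$. The hypothesis on $p$ reads $c\rho\le p\le1$,
so $1<\alpha<k$ and the tester can generate $W_1,\ldots,W_{c-1}$ inside its
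sample. By Lemma~\ref{lem:parking},
$\sum_{j=0}^{c-1}\mu(\calT\setminus D_j)\le d$. Fix $j$ with
$\mu(\calT\setminus D_j)\le d/c$.

On input $x$, let $\calA_a=D_j\cap\calR(x^a)$ for $a\in\Sigma^{K_j}$. The new
tester
\[
  \text{accepts if and only if }\quad
  \nu_j(\calA_a)\le\gamma+g/2\quad\text{for some }a\in\Sigma^{K_j}.
\]
It can evaluate this rule: by \eqref{eq:visible}, it knows the verdict on $x^a$
of every test in $D_j$ that has positive $\nu_j$-weight.

The families $\calA_a$ do not depend on the samples. By
Lemma~\ref{lem:thinning} and a union bound, except with probability
$|\Sigma|^{k^j}\cdot2c\,(12c|\Sigma|)^{-k^j}\le1/6$, we have
\begin{equation}
\label{eq:accurate}
  |\nu_j(\calA_a)-\mu(\calA_a)|<g/2
  \qquad\text{for all }a\in\Sigma^{K_j}.
\end{equation}

\emph{Completeness.}
If $x\in\Pi$, then $a=x|_{K_j}$ has $\mu(\calA_a)\le\gamma$, so the tester
accepts whenever \eqref{eq:accurate} holds. If $\gamma=0$, then
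$\mu(\calA_a)=0$. In that case $\nu_j(\calA_a)=0$ for every sample, and the
tester always accepts.

\emph{Soundness.}
If $x$ is $\eps$-far, then every $x^a$ is $\eps/2$-far, and so
$\mu(\calA_a)\ge\delta-d/c=\gamma+g$ for every $a$. The tester therefore rejects
whenever \eqref{eq:accurate} holds.
\end{proof}

The coins used to split the sample are inessential. Returning the likelier
answer given $(W,x|_W)$ at most doubles the error, to $1/3$, and preserves
one-sidedness.

\begin{proof}[Proof of Corollary~\ref{cor:carenini}]
Suppose that $c\ge2$. Once $n^{1/(c(c-1))}\ge2C/\eps$, we have
\[
  C\,(\eps n/2)^{-1/(c-1)}\le n^{-1/c}.
\]
Both proposed values of $p$ are at least $n^{-1/c}$, and are at most $1$ for
large $n$. Thus Theorem~\ref{thm:main} applies to each of them.

If $c=1$, then $T$ makes a query with probability at most $d<\delta-\gamma$, so
its rejection probabilities on any two inputs differ by less than
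$\delta-\gamma$. Hence either $\Pi$ is empty or no input is $\eps/2$-far, and a
constant answer is always correct.
\end{proof}

\subsection{The adaptive reduction}

This subsection is not needed for the results above. We borrow two ideas from
\cite{DGL,GGS2}: treating the branches of all decision trees as one set system,
and giving an answer when some guess makes its estimated probability large.

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
Let $c=\lfloor q/(\delta-\gamma)\rfloor+1\ge2$ and $g=\delta-\gamma-q/c>0$. View
$T$ as a distribution on decision trees of depth at most $q$. Let $\calT$ consist
of the accepting leaves of all these trees. For $t\in\calT$, let $\mu(t)$ be the
probability of its tree, and let $Q_t$ be the set queried on the path to $t$. If
$\calA(x)$ denotes the set of accepting leaves reached by $x$, then
$\mu(\calA(x))\le1$ is the probability that $T$ accepts $x$.

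Apply Section~\ref{sec:parking} with $L=q|\Sigma|^q$ and
$\alpha=20c^2Lg^{-2}\log(6c^2|\Sigma|)$, and sample at density $p=c\alpha/k$. If
this exceeds $1$, read the whole input instead. In both cases the sample
complexity is as claimed. Accept if and only if
\[
  \nu_j\bigl(D_j\cap\calA(x^a)\bigr)>1-\delta+g/2
  \qquad\text{for some $0\le j\le c-1$ and }a\in\Sigma^{K_j}.
\]
These quantities can be computed by \eqref{eq:visible}. By
Lemma~\ref{lem:thinning}, each differs from the corresponding $\mu$-weight by
less than $g/2$, except with total probability
$\sum_j|\Sigma|^{k^j}\,2c\,(6c^2|\Sigma|)^{-k^j}\le1/3$. Suppose that they all
do.

If $x$ is $\eps$-far, all the $\mu$-weights are at most $1-\delta$, and we
reject. If $x\in\Pi$, Lemma~\ref{lem:parking} gives some $j$ with
$\mu(\calA(x)\setminus D_j)\le q/c$. For this $j$ and $a=x|_{K_j}$, the
$\mu$-weight is at least $1-\gamma-q/c=1-\delta+g$, and we accept.
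\end{proof}

\end{document}
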